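# Fate of chiral order in higher-dimensional flat bands: a Mott insulator with topological order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an all-flat-band array of $\pi$-flux plaquettes, local symmetries force the two-point correlations of bosonic loop currents to vanish. We prove that in every dimension $d\ge2$ these currents can nevertheless order topologically. The model contains only real nearest-neighbour hopping and a uniform on-site repulsion, with no restriction on site occupations. For every integer filling $\nu\ge3$ per plaquette, there is a strong-coupling regime in which it is a gapped insulator with $2^d$ locally indistinguishable ground states on the torus. Products of chiralities around closed loops obey a perimeter law with an arbitrarily small coefficient, and defects of the local parity are deconfined. The phase survives weak perturbations that break the local symmetries.

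## I. Introduction

Repulsive bosons in degenerate orbitals tend to develop circulating currents. A plaquette threaded by half a flux quantum is a minimal example: its two lowest orbitals have opposite angular momenta, and the repulsion drives all bosons into one of them [1]. When such plaquettes are joined at opposite corners, Aharonov-Bohm interference flattens every band [2], and the interacting problem acquires one conserved parity per unit cell [3,4].

Burgher, Di Liberto, Goldman and Amelio [5] studied a chain of this kind. They excluded chiral order by Elitzur's theorem [6] and derived spin models at fillings $\nu=1,2$, the second of which is a paramagnet. They also introduced a two-dimensional lattice, to which they expected their conclusions to extend qualitatively. The symmetry argument does extend. However, it says nothing about products of currents around closed loops, so it does not identify the phase.

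The idea that plaquette chiralities can form a $\mathbb Z_2$ gauge field comes from Josephson arrays [7]. The closest earlier work is by Douçot, Feigel'man and Ioffe [8], who obtained a topological insulator from a semiclassical effective Hamiltonian for rhombi joined by weak junctions. Other bosonic constructions use multi-site charging energies [9,10] or designed circuits [11]. More recently, topological order and a gap have been proved for a purpose-built blockade Hamiltonian [12,13]. None of these results covers the Bose-Hubbard model of Ref. [5].

Here we prove that this model, in dimension $d\ge2$ and at filling $\nu\ge3$, has a phase with the topological order of the toric code [14]. Ring exchange correlates the chiralities at fourth order in the effective hopping, whereas reversing a chirality takes at least $2\nu$ hops. A still weaker process selects one of the exponentially many symmetry sectors, and we determine its sign. The resulting gap is far smaller than the unbounded terms left over by the expansion, so the stability theorem of Ref. [15] does not apply directly. We control those terms by a cluster expansion.

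Section II presents the model. Section III states the theorem and reduces the Hamiltonian to a perturbed toric code. Section IV completes the proof, and Sec. V discusses its scope. The auxiliary lemmas are proved in the appendices.

## II. Model, projection and symmetries

### A. Model

Let $\Lambda=\mathbb Z_L^d$, with $d\ge2$ and $L$ even. Each vertex $v$ carries a hub site $\hat e_v$. Each link $\ell$, with even end $v_0$ and odd end $v_1$, carries a plaquette of four sites $\hat a,\hat b,\hat c,\hat d$. The elementary squares of $\Lambda$ are called faces. The Hamiltonian is

$$
\begin{aligned}
H={}&-J\sum_\ell\big(-\hat a_\ell^\dagger\hat b_\ell+\hat a_\ell^\dagger\hat c_\ell+\hat b_\ell^\dagger\hat d_\ell+\hat c_\ell^\dagger\hat d_\ell+\text{H.c.}\big)\\
&-J'\sum_\ell\big(\hat e_{v_0}^\dagger\hat a_\ell+\hat e_{v_1}^\dagger\hat d_\ell+\text{H.c.}\big)+\frac U2\sum_i n_i(n_i-1),
\end{aligned}\tag{1}
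$$

where $i$ runs over all sites. Reversing a plaquette by $\hat a\leftrightarrow\hat d$, $\hat b\to-\hat b$ leaves its hopping unchanged. For $d=2$, Eq. (1) is therefore the lattice of Appendix D of Ref. [5], with Hubbard repulsion on every site. Filling $\nu$ means $N=\nu dL^d$ bosons.

The loop current and the chirality of a plaquette are

$$
\mathcal L_\ell=-\tfrac{i}{\sqrt2}\big(\hat a^\dagger\hat c+\hat c^\dagger\hat d+\hat d^\dagger\hat b-\hat b^\dagger\hat a\big)+\text{H.c.},\qquad \sigma_\ell=\operatorname{sgn}\mathcal L_\ell .
$$

### B. Local symmetry

With $\hat p=(\hat c-\hat b)/\sqrt2$ and $\hat s=(\hat c+\hat b)/\sqrt2$, the plaquette hopping becomes $-\sqrt2J(\hat a^\dagger\hat p+\hat d^\dagger\hat s+\text{H.c.})$. The kinetic energy thus splits into cages. The cage at $v$ contains the hub and, from each adjacent link, the pair $(\hat a,\hat p)$ if $v$ is even or $(\hat d,\hat s)$ if $v$ is odd.

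Let $G_v$ be the parity of the number of bosons in this cage. It acts on the adjacent plaquettes by $\hat b\leftrightarrow\pm\hat c$, so it commutes with $H$. These are the local symmetries of Ref. [5].

Since $\mathcal L_\ell=-i(\hat a^\dagger\hat s+\hat p^\dagger\hat d)+\text{H.c.}$, the chirality $\sigma_\ell$ anticommutes with $G_v$ at the two ends of $\ell$ and commutes with all others. In a state of definite parities, the operator

$$
W(\mathcal C)=\prod_{\ell\in\mathcal C}\sigma_\ell
$$

therefore has zero expectation unless the set of links $\mathcal C$ is closed, meaning that it meets every vertex an even number of times.

Below, a *local term* is a Hermitian operator on a set $R$ of plaquettes and hubs of bounded diameter. It is required to conserve the boson number $N_R$ and to commute with all $G_v$. Sums of local terms contain a bounded number of terms per site. Constants $C,c>0$ are independent of $L$ and of the couplings, and $O\lesssim O'$ means $\pm O\le CO'$.

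### C. Projection in the angular-momentum basis

The bonding orbitals of a plaquette are

$$
w_{\ell v_0}=\frac{\hat a+\hat p}{\sqrt2},\qquad w_{\ell v_1}=-i\,\frac{\hat d+\hat s}{\sqrt2},\qquad \beta_{\pm\ell}=\frac{w_{\ell v_0}\pm w_{\ell v_1}}{\sqrt2}.
$$

The antibonding orbitals $w'$ are obtained by reversing the signs of $\hat p$ and $\hat s$. Let $n_\pm$ count the bosons in $\beta_\pm$, let $n=n_++n_-$, and let $n'$ count the antibonding bosons. When $n'=0$ one has $\mathcal L=n_+-n_-$.

The hubs mediate a hopping $t$ between plaquettes, which defines our small parameter:

$$
t=\frac{\sqrt{2J^2+2dJ'^2}-\sqrt2J}{2d},\qquad \epsilon=\frac{4t}{U}\simeq\frac{\sqrt2J'^2}{JU}.\tag{2}
$$

In the derivations we set $U=8$. A *junction* $j$ is a pair of distinct links $\ell,\ell'$ meeting at a vertex $v$. Write $|v|=0$ or $1$ for even or odd $v$. The projected model is $\sum_\ell h^0_\ell+\epsilon\sum_jV_j$, where

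$$
\begin{aligned}
h^0_\ell&=(n-\nu)^2+2n_+n_-+n',\\
V_j&=-\sum_{\tau,\tau'=\pm}(\tau\tau')^{|v|}\beta^\dagger_{\tau\ell}\beta_{\tau'\ell'}+2w'^\dagger_{\ell v}w'_{\ell'v}+\text{H.c.}
\end{aligned}\tag{3}
$$

The antibonding terms are spectators, kept for comparison with the full model.

The kernel of $h^0_\ell$ is the chiral doublet $|\pm\rangle=(\beta_\pm^\dagger)^\nu|0\rangle/\sqrt{\nu!}$, with Pauli operators $X_\ell,Z_\ell$. We write $P_R$ for the projector onto doublets and empty hubs in $R$, and define

$$
A_v=\prod_{\ell\ni v}X_\ell,\qquad B_f=\prod_{\ell\in\partial f}Z_\ell .
$$

On doublets with empty hubs, $\sigma_\ell=Z_\ell$ and $G_v=A_v$. Indeed, $G_v$ acts on each of the $2d$ adjacent doublets as $X_\ell$ if $v$ is odd, and as $(-1)^\nu X_\ell$ if $v$ is even.

Appendix A bounds the error of the projection as follows.

**Lemma 1.** Fix $n_*\ge4\nu+6$, let $t\le1$, and let $J$ be large. There are a chemical potential $\mu$ and a product $\mathcal R$ of number-conserving single-cage unitaries, each within $O(J^{-1/2})$ of the identity at bounded particle number, such that

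$$
\mathcal R^\dagger(H-\mu N)\mathcal R=\text{const}+\sum_\ell h_\ell+\sum_vh_v+\epsilon\sum_jV_j+\sum_vE_v .\tag{4}
$$

The on-site terms $h_\ell$ and $h_v$ vanish on the doublet and on the empty hub, respectively, and are at least $1$ on the complement. Their sum $h_R$ over a bounded set obeys $N_R^2\lesssim1+h_R$. The difference $h_\ell-h_\ell^0$ annihilates all states with $n'=0$ and at most $n_*$ bosons. The $E_v$ are local terms with $E_v\lesssim J^{-1/2}(1+h_R)$.

## III. Topological order of the loop currents

### A. Main result

**Theorem.** Fix integers $d\ge2$, $\nu\ge3$ and a number $\alpha>0$, and put $k_*=4+2d(\nu-2)$. There are positive constants $\epsilon_0,c,\gamma,L_0$ with the following property. Suppose that

$$
0<\epsilon\le\epsilon_0,\qquad J/U\ge\epsilon^{-2k_*-2},\qquad L\ge L_0,\tag{5}
$$

and set $\Gamma=\gamma U\epsilon^{k_*}$.

**(a) Spectrum.** The lowest $2^d$ eigenvalues of $H-\mu N$ lie in an interval of width $\Gamma e^{-cL}$. All others lie at least $c\Gamma$ higher. The lowest $2^d$ states have $N=\nu dL^d$ and $G_v=1$ for every $v$.

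**(b) Local indistinguishability.** Let $P_0$ project onto these states, and let $\langle O\rangle=2^{-d}\operatorname{Tr}P_0O$. Every bounded operator $O$ on a fixed finite set of sites satisfies $\|P_0OP_0-\langle O\rangle P_0\|\le C_Oe^{-cL}$.

**(c) Chiral correlations.** If $\mathcal C$ is not closed, then $\langle W(\mathcal C)\rangle=0$. If $\mathcal C$ is a contractible loop, then

$$
|\langle W(\mathcal C)\rangle|\ge e^{-\alpha|\mathcal C|}-Ce^{-cL}.
$$

**(d) Deconfinement.** Let $\mathcal D$ be a set of vertices of even size. Let $E(\mathcal D)$ be the lowest energy at filling $\nu$ with $G_v=-1$ exactly on $\mathcal D$. Wherever these vertices lie,

$$
\big|E(\mathcal D)-E(\varnothing)-\Gamma|\mathcal D|\big|\le\alpha\Gamma|\mathcal D|.
$$

Statements (a) and (b) and the bound in (c) persist, apart from the values of $G_v$, if one adds number-conserving terms of fixed range bounded by $\epsilon\Gamma(1+N_R^2)$. These terms may break the local symmetries, and $\epsilon_0$ may depend on their range.

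Conditions (5) describe a region with $J\gg J'\gg U\gg J'^2/J$. It lies inside the regime $J\gg U,J'$ considered in Ref. [5].

### B. Strongly interacting regime

We use a finite-depth version of the local Schrieffer-Wolff transformation [16], proved in Appendix B.

**Lemma 2.** Let $H_0$ be either $\sum_\ell h_\ell^0$ or the spin Hamiltonian $g\sum_f(1-B_f)$ with $g>0$. Let $V_a\lesssim1+N_R^2$ be local terms with small real couplings $x_a$, and put $x=\max|x_a|$. For every order $n$ there is a circuit $\mathcal U$ of bounded depth, with gates within $O(x)$ of the identity, such that

$$
\mathcal U^\dagger\Big(H_0+\sum_ax_aV_a\Big)\mathcal U=H_0+\sum_{\mathfrak m}\mathfrak m\,D_{\mathfrak m}+\text{remainder}.
$$

Here $\mathfrak m$ runs over monomials in the couplings, of degree $1$ to $n$. The remainder is a sum of local terms $\lesssim x^{n+1}(1+N_R^2)$. The gates conserve $N$ and all $G_v$.

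Each $D_{\mathfrak m}\lesssim1+N_R^2$ is a local term. It commutes with the ground-state projector of the terms of $H_0$ inside its support $R$, and with all other terms of $H_0$. It is a linear combination of products of the $V_a$ prescribed by $\mathfrak m$, separated by functions of the terms of $H_0$. For the first choice of $H_0$, the set $R$ is the union of the supports of these $V_a$ and is connected.

Finally, consider the paths between two ground states $i,f$ of the product basis that apply the $V_a$ prescribed by $\mathfrak m$. If no such path visits a ground state at an intermediate step, then

$$
\langle f|D_{\mathfrak m}|i\rangle=\sum_{\rm paths}\frac{\prod(\text{matrix elements})}{\prod(-\text{intermediate energies})}.\tag{6}
$$

Apply the lemma to Eq. (3), with $x_j=\epsilon$ and $n=k_*$, and call the circuit $\mathcal U_1$. Expand each $P_RD_{\mathfrak m}P_R$ in Pauli strings. Every string commutes with all $A_v$, so its $Z$ factors lie on closed loops.

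Let $k$ be the degree of $\mathfrak m$, and let $\mathcal F$ be the set of links that a string flips. Each hop touches two links. Every link of $R$ must be touched at least twice to restore its boson number. A flipped link must lose $\nu$ bosons and gain $\nu$ others, so it is touched at least $2\nu$ times. Hence

$$
|R|\le k,\qquad\text{and}\qquad k\ge\nu\max(|\mathcal F|,2)\ \text{ if }\mathcal F\ne\varnothing.\tag{7}
$$

#### 1. Ring exchange

Since $2\nu>4$, all terms with $k\le3$ are scalars. At $k=4$ a nonscalar term must be supported on the boundary of a face $f$. Its monomial is connected and touches each link twice, so it is the product of the four corner junctions. The corresponding paths carry one boson across each corner, in one of two orientations, and Eq. (6) applies.

Write each inverse energy as an integral over a waiting time. Energies add over links, so the integrand factorizes. On a given link, let $s$ be the time from the arrival of a boson to the departure of one. There are three cases.

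- If $s<0$, a boson leaves the occupied orbital and is then replaced. This gives $\nu e^{s}$.
- If $s>0$ and the boson passes through the occupied orbital, the factor is $(\nu+1)e^{-s}$.
- If $s>0$ and it passes through the empty orbital, the factor is $e^{-(2\nu+1)s}$.

Each link has exactly one odd end, so Eq. (3) also supplies the label $\tau$ of the orbital used. This label is $Z_\ell$ in the first two cases and $-Z_\ell$ in the third. A link thus contributes $Z_\ell\varphi(s)$, where

$$
\varphi(s)=\begin{cases}\nu e^{s},&s<0,\\(\nu+1)e^{-s}-e^{-(2\nu+1)s},&s>0.\end{cases}
$$

The four hops and three denominators give an overall minus sign. The term is therefore $-g\epsilon^4B_f$, with

$$
g=2\int_{\mathbb R^3}\varphi(s_1)\varphi(s_2)\varphi(s_3)\varphi(-s_1-s_2-s_3)\,d^3s>0.\tag{8}
$$

#### 2. Chirality flips

Suppose that two links are flipped at the minimal order $k=2\nu$. Every hop then touches both links, so they form a junction and $\mathfrak m=x_j^{2\nu}$. Each hop takes a boson from the initial orbital of one link to the final orbital of the other.

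After $m$ hops in one direction and $m'$ in the other, a ground state requires $m=m'\in\{0,\nu\}$. Thus Eq. (6) applies. All $2\nu$ matrix elements have the same sign, and there are $2\nu-1$ negative denominators. The term is

$$
-K\epsilon^{2\nu}X_\ell X_{\ell'},\qquad K>0,\tag{9}
$$

with the same $K$ for every junction.

Collecting all orders up to $k_*$, we obtain, up to a constant, the spin Hamiltonian

$$
H^{\rm eff}=\epsilon^4\Big[g\sum_f(1-B_f)+\sum_ac_a\epsilon^{k_a}F_a\Big].\tag{10}
$$

The $F_a$ are Pauli strings with flip sets $\mathcal F_a$, and $k_a\ge1$. Because $\nu\ge3$, Eq. (7) gives

$$
k_a\ge(\nu-2)|\mathcal F_a|,\tag{11}
$$

with equality only for the pair flips (9).

### C. Selection of the symmetry sector

The leading term of Eq. (10) does not distinguish the values of the $A_v$. To find the term that does, apply Lemma 2 to the bracket, with $x_a=c_a\epsilon^{k_a}$ and $n=k_*-4$. Call this circuit $\mathcal U_2$. Monomials of order higher than $\epsilon^{k_*-4}$ are moved to the remainder.

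For each remaining $D_{\mathfrak m}$, let $\Phi$ impose $B_f=1$ throughout a box surrounding its support. Then $\Phi D_{\mathfrak m}\Phi$ is a multiple of $\Phi(\prod_aF_a)\Phi$. The $Z$ factors form closed loops in the box and act as $1$.

The result vanishes unless the net flip set meets every face an even number of times. A nonempty flip set of this kind is the edge boundary of a finite set of vertices. It contains at least two links in each direction, hence at least $2d$ links. Equality holds only for the star of a single vertex.

By Eq. (11), every term of order below $\epsilon^{2d(\nu-2)}=\epsilon^{k_*-4}$ therefore acts as a scalar. At that order the only nonscalar terms are multiples of $A_v$. They arise from $d$ pair flips that partition the star of $v$.

Flipping a nonempty proper subset of a star violates some face, so Eq. (6) applies again. Each path has $d$ factors $-K$ and $d-1$ negative denominators, and is thus negative. The total is $-\frac12\Gamma A_v$, with

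$$
\Gamma=2K^d\epsilon^{k_*}\sum_{\text{ordered pairings}}\frac1{\mathcal E_1\cdots\mathcal E_{d-1}}>0.\tag{12}
$$

Here $\mathcal E_i$ is $2g$ times the number of faces violated after $i$ pair flips. This defines $\gamma$. For $d=2$ it gives $\Gamma=5K^2\epsilon^{4\nu-4}/(2g)$.

### D. Reduction to a toric code

We now return to the full model. The gates of $\mathcal U_1$ act nontrivially only on states with no antibonding bosons and $N_R=\nu|R|$ on their support. Choose $n_*$ above all these values of $N_R$. The gates then commute with $h_\ell-h^0_\ell$, so the expansion of Sec. III B applies to Eq. (4). It also follows that $\mathcal U_1^\dagger h_R\,\mathcal U_1\lesssim1+h_{R'}$ for a bounded set $R'$.

Let each gate of $\mathcal U_2$ act as before when its support contains only doublets, and as the identity otherwise. These gates commute with every $h_\ell$. With $\mathcal W=\mathcal R\,\mathcal U_1\mathcal U_2$, we claim that

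$$
\mathcal W^\dagger(H-\mu N)\mathcal W=\text{const}+H_*+\sum_{x\in\Lambda}V_x,\qquad V_x\lesssim\epsilon\,(\Gamma+H_{*,R}),\tag{13}
$$

where

$$
H_*=\sum_\ell h_\ell+\sum_vh_v+g\epsilon^4\sum_fP_{\partial f}(1-B_f)+\frac\Gamma2\sum_vP_{{\rm star}(v)}(1-A_v).
$$

Here $V_x$ is a local term near $x$, and $H_{*,R}$ is the sum of the terms of $H_*$ in a bounded neighbourhood of $x$. Every contribution to $V_x$ is of one of four types.

1. The parts $(1-P_R)D_{\mathfrak m}(1-P_R)$ of the first expansion. They carry at least one power of $\epsilon$, so they are $\lesssim\epsilon(1+N_R^2)(1-P_R)\lesssim\epsilon h_R$. The same bound covers the changes caused by adding or removing doublet projectors in a spin term.
2. Spin terms of the second expansion that vanish on the range of $\Phi$. They have norm $O(\epsilon^5)$, so they are bounded by $C\epsilon$ times the nearby face terms of $H_*$. This includes the changes caused by removing $\Phi$ from the scalar and star terms.
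3. The two remainders, which are $\lesssim\epsilon^{k_*+1}(1+h_R)$.
4. The conjugated terms $E_v$. By Eq. (5), they obey the same bound as the remainders.

This proves Eq. (13). The additional perturbations allowed in the theorem satisfy the same bound.

## IV. Ground states, Wilson loops and parity defects

In this section we deduce the theorem from Eq. (13), measuring energies in units of $\Gamma$.

### A. Expansion of the transfer operator

Compress all terms of Eq. (13) to at most $n_{\max}$ bosons per plaquette and per hub. This is exact in every sector with $N\le n_{\max}$. No estimate below depends on $n_{\max}$, so the results hold without truncation.

Take $n_{\max}\equiv4\pmod 8$, so that the plaquette space has even dimension. Write this space as $\mathbb C^2\otimes\mathcal M$, with the doublet equal to $\mathbb C^2\otimes\Omega$. We call $\mathbb C^2$ the qubit. The factors $\mathcal M$ and the hubs are the *matter*, whose vacuum is $\Omega$ or the empty hub.

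Cell $y$ contains the hub $y$ and the $d$ links leaving $y$ in positive directions. It owns the stabilizer $A_y$ and the stabilizers $B_f$ with lowest corner $y$. Let $\Pi_y$ impose the matter vacuum in cell $y$ and the value $+1$ for its stabilizers. Write $\Pi_B=\prod_{y\in B}\Pi_y$.

Distances are taken in the maximum norm, and points at distance at most $4$ count as connected. The set $b^+$ consists of the cells within distance $1$ of $b$.

Call an operator *$\eta$-dilute* if it has the form

$$
\sum_{B\subset\Lambda}K_B\,\Pi_{\Lambda\setminus B},\qquad K_B=\bigotimes_{\text{components }b\text{ of }B}K_b .
$$

We require that $K_b$ act on $b^+$, commute with $\Pi_y$ for $y\notin b$, and have trace norm $\|K_b\|_1\le\eta^{|b|}$. Appendix C proves two lemmas.

**Lemma 3.** For every $\eta>0$ there is a $t_0$ such that $T=\exp[-t_0(H_*+\sum_xV_x)]$ is $\eta$-dilute for all sufficiently small $\epsilon$.

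**Lemma 4.** Let $\eta$ be small, and let $T_1,\dots,T_M$ be $\eta$-dilute, with $L\le M\le L+2$. Then

$$
\operatorname{Tr}(T_M\cdots T_1)=2^d\,\Xi\,[1+O(e^{-cL})].\tag{14}
$$

Here $\ln\Xi$ is an absolutely convergent sum over clusters in $\Lambda\times\mathbb Z_M$, whose weights depend only on the operators $K_b$ they contain. Clusters of diameter at least $L/4$ contribute $O(e^{-cL})$ in total. Each of the following modifications preserves Eq. (14) and changes $\ln\Xi$ by at most $C\eta|Q|$:

1. changing the $K_b$ that meet a space-time set $Q$, while keeping the operators $\eta$-dilute;
2. inserting $W_0=\prod_{\ell\in\mathcal C}Z_\ell$ for a contractible loop $\mathcal C$, with $Q$ the cells of $\mathcal C$ at that time;
3. reversing the sign of $A_v$ in $\Pi_v$ on an even set $\mathcal D$, with $Q=\mathcal D\times\mathbb Z_M$.

### B. Gap and degeneracy

Take every $T_k=T$. Clusters of diameter below $L/4$ do not wind around the time direction, so their sum is $M$ times a constant. Since $\operatorname{Tr}T^M>0$, we may rescale $T$ by a positive number so that its eigenvalues $\lambda_i>0$ satisfy

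$$
\sum_i\lambda_i^M=2^d+O(e^{-cL}),\qquad M=L,\,L+1,\,L+2.
$$

The second difference in $M$ gives

$$
\sum_i\lambda_i^L(1-\lambda_i)^2=O(e^{-cL}).
$$

Each $\lambda_i$ is therefore either at most $e^{-c/2}$ or within $O(e^{-cL/4})$ of $1$. By the same estimate, the first group contributes $O(e^{-cL})$ to $\sum_i\lambda_i^L$. The second group thus has exactly $2^d$ members. This gives the splitting and the gap in (a).

The argument holds along the whole path $H_*+s\sum_xV_x$, $0\le s\le1$. The projector onto the lowest $2^d$ states varies continuously and commutes with $N$ and all $G_v$. At $s=0$ it projects onto the toric-code ground states, which have $N=\nu dL^d$ and $G_v=1$. This proves (a).

For (b), put $O'=\mathcal W^\dagger O\mathcal W$. The operator $(1+zO')T$ is $2\eta$-dilute when $|z|$ is below a constant depending on $O$. To see this, add a box surrounding the support of $O'$ to $B$ in the term proportional to $z$. Define

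$$
F(z,z')=\operatorname{Tr}\big[(1+zO'^\dagger)T^{L/2}(1+z'O')T^{L/2}\big].
$$

Only clusters meeting both insertions survive in the ratio $F(z,z')F(0,0)/[F(z,0)F(0,z')]$, so it equals $1+O(e^{-cL})$.

The rescaled $T^{L/2}$ is exponentially close to $\mathcal W^\dagger P_0\mathcal W$ in Hilbert-Schmidt norm. Since $F$ is affine in each variable, it follows that

$$
2^{-d}\operatorname{Tr}(O^\dagger P_0OP_0)-|\langle O\rangle|^2=O(e^{-cL}).
$$

The left side equals $2^{-d}\|P_0OP_0-\langle O\rangle P_0\|_2^2$, which proves (b).

### C. Wilson loops

The first claim of (c) follows from Sec. II B. For the second, write $\mathcal W^\dagger\sigma_\ell\mathcal W=Z_\ell(1+Y_\ell)$. The operator $Y_\ell$ acts on a ball $R_\ell$ of bounded radius and satisfies

$$
\|Y_\ell\|\le2,\qquad\|Y_\ell P_{R_\ell}\|\le C\epsilon.
$$

Colour the links with a bounded number of colours so that balls of equal colour are disjoint, and order the product by colour. Moving all $Z_\ell$ to the left preserves these bounds and gives

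$$
\mathcal W^\dagger W(\mathcal C)\mathcal W=W_0\sum_{\mathcal A\subset\mathcal C}\prod_{\ell\in\mathcal A}\tilde Y_\ell .
$$

Consider one term $\mathcal A$ multiplying one term $B$ of $T$. Call $\ell\in\mathcal A$ *first* if its ball overlaps no ball of $\mathcal A$ that acts earlier. Following overlaps back through the colours shows that every element of $\mathcal A$ is within bounded distance of a first one.

The first elements can be commuted to act before all others. Each of them whose ball avoids $B^+$ acts on the matter vacuum and gives a factor $C\epsilon$. Let $m$ be the number of these factors.

Enlarge $B$ to $B'$ by adding a neighbourhood of the balls of $\mathcal A$. Then $|B'|\le C(|B|+m)$, and the term has trace norm at most $C^{|B'|}\eta^{|B|}\epsilon^m$. There are at most $C^{|B'|}$ pairs $(\mathcal A,B)$ for each $B'$, and the construction factorizes over its components. Hence

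$$
\mathcal W^\dagger W(\mathcal C)\mathcal W\,T=W_0T',
$$

where $T'$ is $\eta'$-dilute with $\eta'=C\max(\eta,\epsilon)^{1/C}$. Its operators $K_b$ differ from those of $T$ only near $\mathcal C$. Lemma 4 now gives

$$
\frac{|\operatorname{Tr}(W_0T'T^{L-1})|}{\operatorname{Tr}T^L}\ge e^{-C\eta'|\mathcal C|}\,[1-O(e^{-cL})].
$$

The left side is $|\langle W(\mathcal C)\rangle|+O(e^{-cL})$. Taking $\eta$ and $\epsilon$ small proves (c).

### D. Parity defects

Add $\Gamma\sum_{v\in\mathcal D}G_v$ to $H$. This term commutes with $\mathcal W$. It reverses the sign of $A_v$ in $H_*$ for $v\in\mathcal D$, up to terms $\lesssim\Gamma h_R$, which can be absorbed in $V_v$.

Lemma 3 and Sec. IV B therefore apply to the modified Hamiltonian. By continuity, its lowest multiplet has filling $\nu$ and $G_v=-1$ exactly on $\mathcal D$. Its lowest energy is thus $E(\mathcal D)-\Gamma|\mathcal D|$.

By modifications 1 and 3 of Lemma 4, the logarithms of the two traces over $L$ time steps differ by at most $C\eta|\mathcal D|L+O(e^{-cL})$. Dividing by $t_0L$ and taking $\eta$ small proves (d).

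Local symmetry was used in this section only to identify the values of $G_v$ and the vanishing correlators. The stability statement follows as well. $\square$

## V. Conclusions

In dimension $d\ge2$, the loop currents of the flat-band model can be topologically ordered even though all their two-point correlations vanish. Up to a local circuit and a gapped deformation, the ground states are equal-weight superpositions of chirality patterns with $\prod_{\ell\in\partial f}\sigma_\ell=1$ on every face. The chain of Ref. [5] has no faces, so this mechanism is absent there.

The topological order is certified by (a) and (b). A perimeter law with an unspecified coefficient would not suffice, because mobile matter can screen Wilson loops [22]. Statement (c) adds that the coefficient can be made arbitrarily small.

The result has three limits:

- At $\nu=1,2$, ring exchange no longer dominates the chirality flips, and the phase remains undetermined.
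- Conditions (5) are sufficient but far from experimental values. For $d=2$ and $\nu=3$ they require $J/U\ge\epsilon^{-18}$, and the gap is of order $U\epsilon^8$.
- An added boson necessarily creates a parity defect. We have shown that such defects are deconfined from one another, but not whether the added charge binds to its defect as in the self-pinning of Ref. [5].

## Appendix A: Validity of the projected model

In this appendix we prove Lemma 1. In a given cage, denote the pairs $(\hat a,\hat p)$ or $(\hat d,\hat s)$ by $(u_\ell,r_\ell)$. Let $\bar u,\bar r$ be their normalized sums over the $2d$ links.

The hub couples only to $\bar u$. Rotating the pair $(\bar r,\hat e)$ by an angle $\theta$ with $\tan\theta=\sqrt d\,J'/J$ decouples the hub and turns the kinetic energy into

$$
-\sqrt2J\sum_\ell\big(w_{\ell v}^\dagger w_{\ell v}-w'^\dagger_{\ell v}w'_{\ell v}\big)-t\sum_{\ell,\ell'}\big(w_{\ell v}^\dagger w_{\ell'v}-w'^\dagger_{\ell v}w'_{\ell'v}\big).
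$$

These rotations define $\mathcal R$. The terms with $\ell\ne\ell'$ are $\epsilon\sum_jV_j$.

Since $2dt=\sqrt2J(1/\cos\theta-1)$ and $t\le1$, we have $\theta=O(J^{-1/2})$. The rotation changes the interaction by local quartic terms $\lesssim\theta N_R^2$, which we include in $E_v$.

With $\mu=-\sqrt2J-t+2\nu-1$, the on-site terms are, up to a constant,

$$
\begin{aligned}
\tilde h_\ell&=(2\sqrt2J+2t)\,n'+4\sum_{i\in\ell}n_i(n_i-1)-(2\nu-1)N_\ell+\nu^2,\\
h_v&=(\sqrt2J+t-2\nu+1)\,n_e+4n_e(n_e-1).
\end{aligned}
$$

For large $J$, $h_v\ge n_e^2$.

On the subspace $n'=0$, the four site operators reduce, up to phases, to $(\beta_++i^k\beta_-)/2$ with $k=0,1,2,3$. The interaction then projects to $n(n-1)+2n_+n_-$, so $\tilde h_\ell$ projects to $h_\ell^0$.

Define $h_\ell$ by deleting from $\tilde h_\ell$ the blocks between $n'=0$ and $n'\ge1$, only in the sectors $N_\ell\le n_*$. Let $\chi$ project onto $n'\ge1$ within those sectors. For large $J$ we have $h_\ell\ge J\chi$. The deleted part has bounded norm, so its expectation in a state $\psi$ is at most

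$$
2C\|\chi\psi\|\|\psi\|\le CJ^{-1/2}\langle\psi|1+h_\ell|\psi\rangle
$$

in absolute value. We include it in $E_v$ as well.

Finally, for $N_\ell>n_*$, the inequality $4\sum_in_i^2\ge N_\ell^2$ gives

$$
h_\ell\ge N_\ell^2-(2\nu+3)N_\ell\ge N_\ell^2/2 .
$$

This establishes all the stated properties. $\square$

## Appendix B: Local Schrieffer-Wolff transformation

We prove Lemma 2 by induction on the degree. Suppose that all lower degrees have the required form, and let $O$ be the coefficient of a monomial $\mathfrak m$ of the next degree. It is a sum of nested commutators of local operators, so it is local.

Enlarge its support to a set $R$ containing every term of $H_0$ that overlaps it. Let $H_{0,R}$ be the sum of the terms in $R$, and let $P$ project onto its kernel. Put

$$
\Theta=H_{0,R}^{-1}(1-P)OP-\text{H.c.}
$$

This operator has finite rank on $R$, and $[H_0,\Theta]=(1-P)OP+PO(1-P)$. Conjugating with the gate $e^{-\mathfrak m\Theta}$ replaces $O$ by

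$$
D_{\mathfrak m}=POP+(1-P)O(1-P).
$$

It changes no other coefficient of the same or lower degree. The gates of one degree fit into a bounded number of layers.

The construction preserves the symmetries and the stated product form. Each original term is conjugated by a bounded number of gates. Taylor's formula in each sector of $N_R$ therefore bounds the remainder.

For Eq. (6), let $P$ now be the global ground-state projector. Up to degree $n$,

$$
\Big(H_0+\sum_ax_aV_a\Big)\mathcal UP=\mathcal UP\sum_{\mathfrak m}\mathfrak mD_{\mathfrak m}.
$$

Let $u$ be a state reached on one of the paths after the steps of a divisor $\mathfrak m'$ of $\mathfrak m$. Take the coefficient of $\mathfrak m'$ between $\langle u|$ and $|i\rangle$.

On the right side, any term in which both factors have positive degree would give a path through an intermediate ground state. Such terms vanish by assumption. Writing $\mathcal E_u$ for the energy of $u$, we obtain

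$$
\mathcal E_u\langle u|\mathcal U_{\mathfrak m'}|i\rangle+\sum_a\langle u|V_a\,\mathcal U_{\mathfrak m'/x_a}|i\rangle=\langle u|PD_{\mathfrak m'}|i\rangle .
$$

The right side vanishes at intermediate steps, and $\mathcal E_f=0$ at the last one. Iterating gives Eq. (6). $\square$

## Appendix C: Cluster expansion

The analyticity estimate below is due to Yarotsky [17], who applied it to product ground states. Cluster expansions for the toric code appear in Ref. [18], and linking signs between polymers are treated in Refs. [19,20]. We give the complete argument needed here.

### 1. Proof of Lemma 3

Let $H_y$ collect the terms of $H_*$ belonging to cell $y$, and let $\pi_y$ project onto its kernel. The $H_y$ commute, have range $1$, and have spectrum in $\{0\}\cup[1,\infty)$. Their on-site parts $h_y$ obey $\operatorname{Tr}e^{-h_y}\le C$ by Lemma 1.

By Eq. (13), there is a fixed $r$ such that $V_x$ has range $r$ and

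$$
\pm V_x\le\delta\Big(1+\sum_{|y-x|\le r}H_y\Big),\qquad\delta=C\epsilon .
$$

For $I\subset\Lambda$, let $\bar I$ be its neighbourhood of radius $r+1$. Apply inclusion-exclusion to the $V_x$, and insert $\pi_y+(1-\pi_y)$ for each $y\notin\bar I$. This gives

$$
T=\sum_{I,E}K_{I,E}\,\Pi_{\Lambda\setminus B}.
$$

Here $E$ is disjoint from $\bar I$, the set $B$ is the neighbourhood of radius $2$ of $\bar I\cup E$, and

$$
K_{I,E}=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\,\varpi\,\exp\Big[-t_0\Big(\sum_{y\in\bar I\cup E}H_y+\sum_{x\in I'}V_x\Big)\Big],
$$

$$
\varpi=\prod_{y\in E}(1-\pi_y)\prod_{y\in B\setminus(\bar I\cup E)}\pi_y\prod_{y\in B^+\setminus B}P_y .
$$

We used that $\pi_y=\Pi_y$ once the matter in all adjacent cells is in its vacuum. The projector $\varpi$ commutes with the exponent. The expression factorizes over the components of $B$ and commutes with $\Pi_y$ for $y\notin B$.

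Give each $V_x$, $x\in I$, a complex coefficient $z_x$ with

$$
|z_x|=\rho=\big[2(2r+1)^dt_0\delta\big]^{-1},\qquad t_0\ge4 .
$$

The Hermitian part of the operator multiplying $-t_0$ is then at least $\frac12\sum_{\bar I\cup E}H_y-|I|/t_0$. Every matrix satisfies $\|e^A\|_1\le\operatorname{Tr}e^{(A+A^\dagger)/2}$ [23, Theorem IX.3.1]. On the range of $\varpi$, the exponential therefore has trace norm at most $C^{|B|}e^{|I|}e^{-t_0|E|/4}$.

In each variable $z_x$, the alternating sum is the difference

$$
f(1)-f(0)=\oint\frac{dz}{2\pi i}\frac{f(z)}{z(z-1)} .
$$

Hence

$$
\|K_{I,E}\|_1\le C^{|B|}\Big(\frac e{\rho-1}\Big)^{|I|}e^{-t_0|E|/4}.
$$

We have $|B|\le C(|I|+|E|)$, and at most $3^{|B|}$ pairs $(I,E)$ give the same $B$. Choosing $t_0$ large and then $\delta$ small proves the lemma. $\square$

### 2. Proof of Lemma 4

We use two standard properties of the toric code [14]. Every nonzero joint eigenspace of its stabilizers has dimension $2^d$. A Pauli string in a box of side at most $L/2$ that commutes with all stabilizers is, up to a phase, a product of stabilizers in or adjacent to that box.

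**Polymers.** Expand each $T_k$ over sets $B_k$, placing $\Pi_{\Lambda\setminus B_k}$ on both sides of $K_{B_k}$. Expand each $K_b$ as $\sum_\Sigma\Sigma\otimes K_{b,\Sigma}$, where $\Sigma$ is a Pauli string and $K_{b,\Sigma}$ acts on matter. Then $\|K_{b,\Sigma}\|_1\le\eta^{|b|}$.

Between steps $k$ and $k+1$, insert the projector $\Phi(\xi_k)$ onto a definite set $\xi_k$ of violated stabilizers. This set must lie in $B_k\cap B_{k+1}$. It must also differ from $\xi_{k-1}$ exactly by the stabilizers that anticommute with the string at step $k$.

A *polymer* $\omega$ is a connected component of the space-time set $\{B_k\}$, together with its labels $\Sigma$ and $\xi$. The constraints are local, so they hold for each polymer separately. At most $C^n$ polymers of size $n$ contain a given point.

The matter trace factorizes over polymers, because they are separated by rank-one vacuum projectors. The factor belonging to $\omega$ has modulus at most $\eta^{|\omega|}$. The qubit trace is $\operatorname{Tr}[\Phi(\xi_0)\Sigma_M\cdots\Sigma_1]$, which has modulus at most $2^d$.

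**Removing small polymers.** Call $\omega$ small if $|\omega|\le L/20$. Let $\square(\omega)$ be the smallest space-time box containing its neighbourhood of radius $4$.

Shift the time origin to just before a small polymer begins, and commute all its strings to that time. This produces one sign for each other polymer. The product of its strings commutes with all stabilizers, so it is a phase times a product of stabilizers in $\square(\omega)$. Acting on $\Phi(\xi_0)$, this product gives one further sign for each other polymer.

Removing $\omega$ thus extracts a factor

$$
w(\omega)\prod_{\omega'\ne\omega}\chi(\omega,\omega'),\qquad|w(\omega)|\le\eta^{|\omega|},\quad\chi=\pm1 .
$$

The sign depends only on the pair, and it is $+1$ unless $\omega'$ meets $\square(\omega)$. For two small polymers it is symmetric, because both orders of removal compute the same nonzero qubit trace.

Set $\chi=0$ for pairs at distance at most $4$. Configurations containing only small polymers then sum to $2^d\,\Xi$, where $\Xi$ is the partition function of a gas with weights $w$ and pair factors $\chi$.

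**Convergence.** We use Theorem 1 of Ref. [21]. Suppose that $\chi$ is symmetric, that $|\chi|\le1$, and that weights $\tilde w$ satisfy

$$
\sum_{\omega'}|\tilde w(\omega')|\,|\chi(\omega,\omega')-1|\,e^{a(\omega')}\le a(\omega)
$$

for some nonnegative function $a$. Then the logarithm of the partition function is an absolutely convergent sum over clusters, which are families connected by $\chi\ne1$. The clusters containing $\omega$ have total absolute weight at most $|\tilde w(\omega)|e^{a(\omega)}$.

Take $\tilde w(\omega)=w(\omega)e^{|\omega|}$ and $a(\omega)=|\omega|$. If $\chi(\omega,\omega')\ne1$, then $\omega$ meets $\square(\omega')$. The left side is therefore at most

$$
2|\omega|\sum_{n\ge1}(Cn)^{d+1}(C\eta e^2)^n\le C\eta|\omega|,
$$

and the criterion holds for small $\eta$.

A cluster of total size $n$ has diameter at most $Cn$. The extra factor $e^{|\omega|}$ in $\tilde w$ thus gives the stated bound on long clusters.

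The same sum shows the following. Suppose the weights are changed, within the same bound, only for polymers whose boxes meet a set $Q$. Then $\ln\Xi$ changes by at most $C\eta|Q|$.

This covers all three modifications in the lemma. The first is immediate. For the second, $W_0$ is a product of stabilizers and gives each polymer a sign. For a small polymer this is the commutation sign of $W_0$ with its accumulated string, which is $+1$ unless its box meets the loop. The third modification changes the value of a product of stabilizers in $\square(\omega)$ only if that box meets $\mathcal D$.

**Large polymers.** Fix a family of large polymers and remove all small ones. The small weights are multiplied by $0$ or $\pm1$, and only when their boxes meet the family. This changes $\Xi$ by at most a factor $\exp(C\eta\sum|\omega|)$, with the sum taken over the family.

Relative to $2^d|\Xi|$, all configurations containing a large polymer therefore contribute at most

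$$
\exp\Big[L^dM\sum_{n>L/20}(C\eta)^n\Big]-1=O(e^{-cL}).
$$

This proves Eq. (14). $\square$

## References

[1] M. Di Liberto and N. Goldman, Phys. Rev. Research **5**, 023064 (2023).

[2] J. Vidal, B. Douçot, R. Mosseri, and P. Butaud, Phys. Rev. Lett. **85**, 3906 (2000).

[3] B. Douçot and J. Vidal, Phys. Rev. Lett. **88**, 227005 (2002).

[4] M. Tovmasyan, S. Peotta, L. Liang, P. Törmä, and S. D. Huber, Phys. Rev. B **98**, 134513 (2018).

[5] M. Burgher, M. Di Liberto, N. Goldman, and I. Amelio, arXiv:2410.01780.

[6] S. Elitzur, Phys. Rev. D **12**, 3978 (1975).

[7] L. B. Ioffe and M. V. Feigel'man, Phys. Rev. B **66**, 224503 (2002).

[8] B. Douçot, M. V. Feigel'man, and L. B. Ioffe, Phys. Rev. Lett. **90**, 107003 (2003).

[9] O. I. Motrunich and T. Senthil, Phys. Rev. Lett. **89**, 277004 (2002).

[10] S. V. Isakov, M. B. Hastings, and R. G. Melko, Nature Phys. **7**, 772 (2011).

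[11] C. Chamon, D. Green, and A. J. Kerman, arXiv:2006.10060.

[12] T. F. Maier, H. P. Büchler, and N. Lang, arXiv:2503.17123.

[13] S. Fell, T. F. Maier, H. P. Büchler, and N. Lang, arXiv:2609.39475.

[14] A. Yu. Kitaev, Ann. Phys. **303**, 2 (2003).

[15] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[16] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[17] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[18] I. Klich, arXiv:0912.0945.

[19] K. Fredenhagen and M. Marcu, Commun. Math. Phys. **92**, 81 (1983).

[20] *Robust thermal topological order in sound quantum codes*, arXiv:2612.17064.

[21] D. Ueltschi, Moscow Math. J. **4**, 511 (2004).

[22] E. Fradkin and S. H. Shenker, Phys. Rev. D **19**, 3682 (1979).

[23] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997).
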